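\documentclass{scrartcl}

\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{exa}{Example}

\def\F{\mathcal{F}}
\def\U{\mathcal{U}}
\let\notto\nrightarrow

\begin{document}

\title{Growing tree obstructions for adjoint functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A relational structure~$A$ has \emph{tree duality} if, whenever a
structure~$B$ has no homomorphism to~$A$, some tree maps to~$B$ but not
to~$A$. Foniok and Tardif proved that this property passes from~$A$
to~$\Psi A$ for every right adjoint~$\Psi$ given by a pattern, such as the
arc-graph construction. We prove their theorem directly from the
definitions, by growing an obstruction for~$\Psi A$ along an obstruction
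for~$A$, one tuple at a time. No power structure, consistency algorithm or
polymorphism is needed.

The proof also generates a complete set of tree obstructions for~$\Psi A$
from one for~$A$. A count of its steps gives the companion theorem on
finite duality.
\end{abstract}

\section{Introduction}

The \emph{constraint satisfaction problem} of a fixed digraph or relational
structure~$A$, the \emph{template}, asks whether a given structure~$B$ has
a homomorphism to~$A$; if so, we write $B\to A$. A set~$\F$ is a
\emph{complete set of obstructions} for~$A$ if, for every finite~$B$,
\[
B\notto A \qquad\text{if and only if}\qquad
T\to B \text{ for some } T\in\F.
\]
We speak of \emph{tree duality} when $\F$ can be chosen to consist of
trees, and of \emph{finite duality} when it can be chosen finite. Either
property makes the problem tractable for a finite template~\cite{FV,HNZ}.

Foniok and Tardif~\cite{FT} showed how to make new templates with tree
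duality from old ones. For the arc graph~$\delta H$ of a digraph~$H$ they
turned the tree obstructions for~$H$ into tree obstructions for~$\delta H$,
which they named sproinks. Their general theorem~\cite[Theorem~10]{FT}
states that tree duality is preserved by every functor~$\Psi$ given by a
pattern. These are the right adjoints of Pultr~\cite{Pultr}; up to
homomorphic equivalence they are what is now called a primitive positive
construction (see~\cite{DKO}).

The proofs of the general theorem known to us go through a
characterisation of tree duality. The one in~\cite{FT} uses both directions
of the theorem of Feder and Vardi~\cite{FV} that $A$~has tree duality
exactly when $\U A\to A$, for a certain structure~$\U A$ on the non-empty
subsets of~$A$. Alternatively, one may restate this condition as the
existence of totally symmetric polymorphisms of all arities~\cite{DP}, and
observe that $\Psi A$ inherits them. That last step takes only a line, but
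the work then lies in the characterisation. Its proof introduces~$\U A$,
shows by induction that trees mapping to~$\U A$ map to~$A$, relates $\U A$
to the arc-consistency algorithm, and extracts a tree from a failed run of
that algorithm (see~\cite[Section~3]{LLT}). Recent accounts such
as~\cite{BS} still obtain the theorem from the result of Feder and Vardi.

Here we dispense with the characterisation. We use instead a fact about the
left adjoint~$\Psi^{-1}$ in which no template appears: \emph{if a tree~$T$
maps to~$\Psi^{-1}B$, then it maps to~$\Psi^{-1}S$ for some tree~$S$ that
maps to~$B$.} To find~$S$, we follow the image of~$T$ and add a fresh copy
of a tuple of~$B$ whenever one is needed. The theorem follows at once.

The whole proof is in Section~\ref{sec:functors}, which can be read on its
own and relies on no outside result. Section~\ref{sec:arc} first treats arc
graphs; it is a condensed form of the argument for
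\cite[Theorem~3]{FT}, whose plan we then carry out for all patterns. In
Section~\ref{sec:finite} we deduce the result of~\cite{FT} on finite
duality.

Our ingredients are familiar. Adding fresh copies is the path lifting of
covering space theory, and tree coverings of instances are a standard tool
in constraint satisfaction (see, e.g.,~\cite{Zhuk}). Mapping a tree one
tuple at a time is the induction used in~\cite[Section~3]{LLT}. In the
terminology of~\cite{CDO}, the fact above says that the property
$T\to\Psi^{-1}B$ of~$B$ is \emph{tree-determined}. Related in spirit are
the simulations of gadget reductions in Datalog~\cite{ABD,DO}, which also
work with the instances.

\section{Arc graphs and sproinks}
\label{sec:arc}

Digraphs and structures are finite unless stated otherwise, and
$\vec P_k$~denotes the directed path $0\to1\to\dots\to k$. The \emph{arc
graph}~$\delta H$ has the arcs of~$H$ as its vertices, with an arc from
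$(u,v)$ to $(v',w)$ whenever $v=v'$.

For a digraph~$G$, the product $G\times\vec P_1$ has vertex set
$V(G)\times\{0,1\}$ and an arc from $(x,0)$ to $(y,1)$ for each arc $(x,y)$
of~$G$. Write $[x,i]$ for the connected component of~$(x,i)$. Let
$\delta^{-1}G$ be the digraph whose vertices are these components, with an
arc from $[x,1]$ to $[x,0]$ for each vertex~$x$ of~$G$.

\begin{prop}[\cite{FT}]
\label{prop:delta}
We have $G\to\delta H$ if and only if $\delta^{-1}G\to H$.
\end{prop}

\begin{proof}
Let $h:V(G)\times\{0,1\}\to V(H)$. The assignment
$x\mapsto(h(x,1),h(x,0))$ is a homomorphism to~$\delta H$ exactly when
$h(x,0)=h(y,1)$ for all arcs $(x,y)$ of~$G$ and all the assigned pairs are
arcs of~$H$. The first condition says that $h$~is constant on components,
and the second that it induces a homomorphism $\delta^{-1}G\to H$.
\end{proof}

Let $T$ be an oriented tree. Take disjoint oriented trees~$F_u$, one for
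each vertex~$u$ of~$T$, with homomorphisms $\ell_u:F_u\to\vec P_1$ whose
values we call \emph{levels}. For each arc $(u,v)$ of~$T$, identify some
vertex of level~$1$ in~$F_u$ with some vertex of level~$0$ in~$F_v$. The
result is a tree, called a \emph{sproink} of~$T$.

\begin{lemma}
\label{lem:sproink}
We have $T\to\delta^{-1}G$ if and only if some sproink of~$T$ maps to~$G$.
\end{lemma}

\begin{proof}
Let $\pi$ be a homomorphism from a sproink of~$T$ to~$G$. Then
$(\pi,\ell_u)$ maps $F_u$ into a single component~$f(u)$ of
$G\times\vec P_1$. If $\pi$ sends the vertex identified for an arc $(u,v)$
to~$x$, then $f(u)=[x,1]$ and $f(v)=[x,0]$. So $f:T\to\delta^{-1}G$ is a
homomorphism.

Conversely, given $f:T\to\delta^{-1}G$, let $F_u$ be a copy of a spanning
tree of the component~$f(u)$, with the second coordinate as level. For each
arc $(u,v)$ of~$T$ there is an~$x$ with $(x,1)$ in~$F_u$ and $(x,0)$
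in~$F_v$; identify these two vertices. The first coordinate maps the
resulting sproink to~$G$.
\end{proof}

\begin{theorem}[{\cite[Theorem~3]{FT}}]
\label{thm:sproink}
If $\F$ is a complete set of tree obstructions for~$H$, then the sproinks
of the members of~$\F$ form a complete set of obstructions for~$\delta H$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:delta}, $G\notto\delta H$ exactly when
$T\to\delta^{-1}G$ for some $T\in\F$. Apply Lemma~\ref{lem:sproink}.
\end{proof}

\section{Adjoint functors and tree obstructions}
\label{sec:functors}

A \emph{vocabulary} consists of finitely many relation symbols of positive
arity. We call $e=R(b_1,\dots,b_r)$ a \emph{tuple} of a structure~$B$ if
$(b_1,\dots,b_r)\in R(B)$; thus a tuple carries its symbol. A homomorphism
is a map of elements that sends tuples to tuples.

To \emph{attach} a tuple at an element~$s$ is to add a tuple in which one
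entry is~$s$ and the other entries are distinct new elements. A \emph{tree}
is a structure built by finitely many attachments from a single element
with no tuples.%
\footnote{Attaching a unary tuple that is already present changes nothing.
The usual definition asks that the incidence multigraph of elements and
tuples be a tree. To pass from it to ours, list the tuples by their
distance from a fixed element. For digraphs we get the oriented trees.}

Fix vocabularies $\sigma$ and~$\tau$. A \emph{pattern} consists of a
$\sigma$-structure~$P$ and, for each $R\in\tau$ of arity~$r$, a
$\sigma$-structure~$Q_R$ with homomorphisms
$q_{R,1},\dots,q_{R,r}:P\to Q_R$. It turns a $\sigma$-structure~$A$ into
the $\tau$-structure~$\Psi A$ whose elements are the homomorphisms
$P\to A$,%
\footnote{There may be none. The proofs remain valid when $\Psi A$ is
empty.}
and whose tuples are
\[
R(h\circ q_{R,1},\dots,h\circ q_{R,r})
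\qquad\text{for all $R\in\tau$ and all homomorphisms $h:Q_R\to A$.}
\]

For a $\tau$-structure~$B$, let $B^*$ be the disjoint union of the
following \emph{blocks}: a copy $\{b\}\times P$ of~$P$ for each element~$b$
of~$B$, and a copy $\{e\}\times Q_R$ of~$Q_R$ for each tuple
$e=R(b_1,\dots,b_r)$ of~$B$. For each such~$e$, each~$i$ and each $p\in P$,
we say that
\[
(b_i,p) \qquad\text{and}\qquad (e,q_{R,i}(p))
\]
are \emph{linked} to each other. Let $\sim$ be the equivalence relation
generated by the links, and put $\Psi^{-1}B=B^*/{\sim}$. The elements of
this structure are the equivalence classes, and its tuples are the images
of the tuples of~$B^*$.

\begin{prop}[\cite{Pultr}]
\label{prop:psi}
We have $B\to\Psi A$ if and only if $\Psi^{-1}B\to A$.
\end{prop}

\begin{proof}
Both sides say that one can choose a homomorphism $h_b:P\to A$ for each
element~$b$ of~$B$, and a homomorphism $h_e:Q_R\to A$ for each tuple
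$e=R(b_1,\dots,b_r)$ of~$B$, so that $h_{b_i}=h_e\circ q_{R,i}$ for all
$e$ and~$i$.
\end{proof}

A homomorphism $\pi:S\to B$ acts on both elements and tuples. Hence it
gives a map $(z,w)\mapsto(\pi(z),w)$ from $S^*$ to~$B^*$, also denoted
by~$\pi$, which sends each block isomorphically onto a block.

\begin{lemma}
\label{lem:grow}
Let $T$ be a $\sigma$-tree with $T\to\Psi^{-1}B$. Then there is a
$\tau$-tree~$S$ such that $S\to B$ and $T\to\Psi^{-1}S$.
\end{lemma}

\begin{proof}
We grow a tree~$S$ by attachments, extending a homomorphism $\pi:S\to B$ as
we go. Growth only adds blocks and links to~$S^*$, so equivalent elements
stay equivalent. At any stage the following holds.
\begin{itemize}
\item[$(*)$] \emph{If $x\in S^*$ and $\pi(x)\sim c$ in~$B^*$, then we can
grow~$S$ so that $x\sim y$ for some $y\in S^*$ with $\pi(y)=c$.}
\end{itemize}
Since we can follow a chain of links from $\pi(x)$ to~$c$, it suffices to
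treat a single link. It comes from a tuple $e=R(b_1,\dots,b_r)$ of~$B$ and
is crossed in one of two directions.
\begin{itemize}
\item[(a)] $\pi(x)=(e,q_{R,i}(p))$ and $c=(b_i,p)$. Then
$x=(d,q_{R,i}(p))$ for a tuple $d=R(s_1,\dots,s_r)$ of~$S$ with
$\pi(d)=e$. Take $y=(s_i,p)$.
\item[(b)] $\pi(x)=(b_i,p)$ and $c=(e,q_{R,i}(p))$. Then $x=(s,p)$ with
$\pi(s)=b_i$. Attach a tuple $d=R(s_1,\dots,s_r)$ at $s_i=s$, and let $\pi$
send each new element~$s_j$ to~$b_j$. Take $y=(d,q_{R,i}(p))$.
\end{itemize}
This proves~$(*)$.

Now let $f:T\to\Psi^{-1}B$ be a homomorphism. Following the construction
of~$T$ from its first element~$t_0$, we choose for each $t\in T$ an element
$g(t)\in S^*$ with $\pi(g(t))\in f(t)$. To begin, pick $(z,w)\in f(t_0)$.
According as $z$~is an element or a tuple, let $S$ consist of one element
or of one tuple with distinct entries, mapped to~$z$ by~$\pi$. Let $g(t_0)$
be a preimage of~$(z,w)$.

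Suppose that the next tuple of~$T$ is $U(t_1,\dots,t_k)$, attached
at~$t_j$. As $f$~is a homomorphism, some block of~$B^*$ contains a tuple
$U(c_1,\dots,c_k)$ with $c_l\in f(t_l)$ for all~$l$. Then
$\pi(g(t_j))\sim c_j$, so $(*)$ provides $y_j\sim g(t_j)$ with
$\pi(y_j)=c_j$. The block of~$y_j$ maps isomorphically onto the block
of~$c_j$, so it contains a tuple $U(y_1,\dots,y_k)$ with $\pi(y_l)=c_l$ for
all~$l$. The elements~$t_l$ with $l\ne j$ are distinct and new, and for
them we put $g(t_l)=y_l$.

Now $g(t_l)\sim y_l$ for every~$l$. Hence the map $t\mapsto g(t)/{\sim}$
preserves the tuple $U(t_1,\dots,t_k)$, and it continues to do so as
$S$~grows. After the last tuple of~$T$ it is a homomorphism
$T\to\Psi^{-1}S$.
\end{proof}

\begin{theorem}[{\cite[Theorem~10]{FT}}]
\label{thm:main}
For every pattern, tree duality of~$A$ implies tree duality of~$\Psi A$.
\end{theorem}

\begin{proof}
Let $\F$ be a complete set of tree obstructions for~$A$. By
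Proposition~\ref{prop:psi}, for every $\tau$-structure~$B$,
\begin{equation}
\label{eq:obs}
B\notto\Psi A \qquad\text{if and only if}\qquad
T\to\Psi^{-1}B \text{ for some } T\in\F.
\end{equation}
Let $\F'$ be the set of $\tau$-trees~$S$ such that $T\to\Psi^{-1}S$ for
some $T\in\F$. By~\eqref{eq:obs}, no $S\in\F'$ maps to~$\Psi A$, so
$S\to B$ implies $B\notto\Psi A$. Conversely, if $B\notto\Psi A$, then
\eqref{eq:obs} and Lemma~\ref{lem:grow} give an $S\in\F'$ with $S\to B$.
Thus $\F'$ is a complete set of obstructions for~$\Psi A$.
\end{proof}

This finishes the proof of the main theorem. The last problem in the
survey~\cite{FTsurvey} asks for a counterpart of sproinks for an arbitrary
pattern; particular patterns are treated in~\cite{FNT,FT}. We get one
answer by noticing that in the proof of Lemma~\ref{lem:grow} the
structure~$B$ only directs the choices.

So forget~$B$, and call the steps (a) and~(b) \emph{moves}. A move either
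goes from $(d,q_{R,i}(p))$ to $(s_i,p)$, where $d=R(s_1,\dots,s_r)$ is a
tuple of~$S$, or goes from $(s_i,p)$ to $(d,q_{R,i}(p))$ after attaching
such a tuple at~$s_i$. Given a construction of~$T$ from~$t_0$, start with
any tree~$S$ having at most one tuple, and any $g(t_0)\in S^*$. For each
successive tuple $U(t_1,\dots,t_k)$, attached at~$t_j$, make zero or more
moves from~$g(t_j)$, ending at the $j$-th entry of a tuple
$U(y_1,\dots,y_k)$ of~$S^*$, and put $g(t_l)=y_l$ for $l\ne j$. The outcome
of any completed run is said to be \emph{grown along}~$T$.

\begin{cor}
\label{cor:grown}
If $\F$ is a complete set of tree obstructions for~$A$, then the trees
grown along members of~$\F$ form a complete set of obstructions
for~$\Psi A$.
\end{cor}

\begin{proof}
Moves follow links, so in every completed run $t\mapsto g(t)/{\sim}$ is a
homomorphism $T\to\Psi^{-1}S$. Hence these trees belong to~$\F'$. They
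include all the trees that the proof of Lemma~\ref{lem:grow} builds for
members of~$\F$.
\end{proof}

\begin{exa}
The arc graph has the pattern $P=\vec P_1$, $Q=\vec P_2$, $q_1(p)=p$,
$q_2(p)=p+1$. The block of a vertex~$s$ is an arc, whose ends we call the
tail and the head of~$s$. The block of an arc $(s,s')$ is a path whose
middle vertex is linked to the head of~$s$ and to the tail of~$s'$. Thus
two moves can lead from the head of~$s$ to the tail of a new
out-neighbour~$s'$, two more to the head of a new in-neighbour of~$s'$, and
so on. These moves leave behind an alternating path, which plays the part
of the tree~$F_u$ in a sproink.
\end{exa}

\section{Finite duality}
\label{sec:finite}

The paths in the example can be arbitrarily long because $q_1(P)$ and
$q_2(P)$ overlap. Without such overlaps the growth is bounded. This yields
the next theorem, proved in~\cite{FT} by means of the dismantling criterion
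of~\cite{LLT}. Here we quote one result: a structure with finite duality
has a finite complete set of obstructions consisting of trees
(Ne\v{s}et\v{r}il and Tardif~\cite{NT}; see also~\cite{LLT}).

\begin{theorem}[{\cite[Theorem~12]{FT}}]
\label{thm:finite}
Suppose that for each $R\in\tau$ the images $q_{R,1}(P),\dots,q_{R,r}(P)$
are pairwise disjoint. Then finite duality of~$A$ implies finite duality
of~$\Psi A$.
\end{theorem}

\begin{proof}
Let $\F$ be a complete set of obstructions for~$A$ consisting of trees with
at most $m$~tuples. Every link joins the block of an element to the block
of a tuple. By disjointness, all links at a given $(e,w)$ lead to the same
block $\{b_i\}\times P$. So a chain of links meets the block of at most one
element, and a shortest chain leaves that block at most $|P|$~times.

With shortest chains, each use of~$(*)$ therefore attaches at most
$|P|$~tuples, and the tree built in Lemma~\ref{lem:grow} has at most
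$1+m|P|$ tuples. Hence the members of~$\F'$ within this bound form a
complete set of obstructions for~$\Psi A$. Up to isomorphism there are
finitely many of them.
\end{proof}

\section{Concluding comments}

The template enters the proof of Theorem~\ref{thm:main} only through
Proposition~\ref{prop:psi}, which does not depend on its size. Consequently
Theorem~\ref{thm:main} and Corollary~\ref{cor:grown} hold, with the same
proofs, for infinite templates (the inputs and obstructions remaining
finite).

The obstruction sets we obtain are usually redundant, since a run may make
moves that serve no purpose. For the arc graph of a transitive tournament
the minimal sproinks have a short description~\cite{FTsurvey}. It would be
interesting to know for which patterns the minimal trees grown along a
given tree can be described as neatly.

\end{document}
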